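\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SSS}{S^2\times S^2}
\newcommand{\CCC}{\CP^2\#\overline{\CP^2}}
\newcommand{\om}{\omega}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Centralizers of circle actions via level sets]
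{Centralizers of Hamiltonian circle actions on rational ruled surfaces
via level sets of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chakravarthy and Pinsonnault on the
homotopy type of the centralizer of a Hamiltonian circle action on $\SSS$ or
$\CCC$. Except for a few actions with extra compact symmetry, this group is
equivalent to a $2$-torus or to the pushout of two $2$-tori over the circle.
We cut the manifold along level sets of the moment map and apply Smale's
theorem to the reduced surfaces. The pushout appears as a group of paths in
$S^1\times\SO(3)$, which acts on the manifold by an explicit formula. No
holomorphic curves are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\it Background.}
A Hamiltonian circle action on a closed symplectic manifold $(M,\om)$ defines
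a circle in $\Symp(M,\om)$. Its centralizer $G=\Symp^{S^1}(M,\om)$ is the
group of equivariant symplectomorphisms, which we give the $C^\infty$
topology. In dimension four the actions were classified by Karshon~\cite{K99},
and Karshon and Tolman list the description of their automorphisms among the
natural further questions~\cite[Section~1]{KT}.

Chakravarthy and Pinsonnault~\cite{CP} determined the homotopy type of $G$
for every action on $\SSS$ and $\CCC$. Their proof adapts the methods
developed for the full symplectomorphism group in~\cite{AM,AG}. They stratify
the space of invariant almost complex structures and identify the strata with
homogeneous spaces, using holomorphic curves and an equivariant form of
Gromov's theorem. They then compute codimensions by deformation theory and
recover the homology of $G$ by Alexander--Eells duality. They suggest in their
introduction that moment map methods might suffice. We know of no other proof.

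\medskip
\noindent{\it Main results.}
We carry out that suggestion and prove their theorem in full
(Theorem~\ref{thm:main}), without using any result of~\cite{CP}. Up to
conjugacy in $G$, the circle lies in one or in two $2$-tori. If there is one
such torus $T$, then $G\simeq T$, apart from an explicit list of actions where
$T$ is replaced by $S^1\times\SO(3)$, $\U(2)$ or $T\rtimes\Z_2$. If there are
two, $T$ and $T'$, then the homomorphism $T*_{S^1}T'\to G$ from the pushout of
topological groups is a homotopy equivalence, and
$G\simeq\Omega S^3\times(S^1)^3$ as a space.

The proof has three steps. First, Moser's method replaces $G$ by a group of
equivariant diffeomorphisms that preserve the moment map. Isotopies in this
group can be cut off, so it can be studied one level at a time. Second, each
reduced space is a sphere with at most two points marked by non-free orbits.
By Smale's theorem, a level with a marked point contributes a torus, and an
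unmarked level contributes a circle extension of $\SO(3)$. Third, we assemble
the levels. If the marked levels form an interval, the result is the torus.
Otherwise they form two intervals, and the gap between them contributes a
path in $S^1\times\SO(3)$ with both ends in the torus.

Several ingredients come from earlier work. The Moser step is a parametrized
form of an argument of Karshon~\cite[Proposition~4.11]{K99} and
Karshon--Tolman~\cite[Section~3]{KT}, who also pass to the reduced surfaces
in order to classify actions. Linearization by rescaling is classical.
Khokhliuk and Maksymenko~\cite{KM1,KM2} use it to compute groups of
diffeomorphisms that preserve the levels of a Morse--Bott function. The
assembly step is a one-dimensional case of Gromov's method of flexible
sheaves~\cite[Section~2.2]{Gro}. The observation that a second toric action
arises by reflecting part of a moment polygon appears in~\cite[Lemma~3]{K03},
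where it is credited to Tolman. The idea of recognizing a pushout from its
Pontryagin ring is due to Anjos and Granja~\cite{AG} and is also used
in~\cite{CP}. Unlike the method of~\cite{CP}, ours needs a moment map and says
nothing about finite groups.

\medskip
\noindent{\it Organization of the paper.}
Section~\ref{sec:toric} locates the non-free orbits on the moment polygon.
Section~\ref{sec:levels} contains the Moser step and the study of the levels.
Section~\ref{sec:type} deduces the homotopy types.

\section{Circle actions on $\SSS$ and $\CCC$}\label{sec:toric}

\subsection{Preliminaries on toric actions}
Throughout, $M$ is $\SSS$ or $\CCC$ with any symplectic form $\om$. The circle
$S^1=\R/2\pi\Z$ acts effectively, with generating vector field $X$ and moment
map $\mu$, so that $\iota_X\om=-d\mu$. Every $\phi\in G$ preserves $\mu$,
because $\mu\circ\phi$ is a moment map with the same image.

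\begin{thm}\label{thm:toric}
\leavevmode
\begin{enumerate}
\item \textup{(Delzant~\cite{Del})} Two compact toric manifolds with the same
moment polytope are related by an equivariant symplectomorphism that respects
the moment maps.
\item \textup{(Karshon~\cite[Theorem~1 and Lemma~2]{K03})} Every Hamiltonian
circle action on $M$ extends to a toric action. The moment polygon of a toric
action on $M$ is a Hirzebruch trapezoid.
\end{enumerate}
\end{thm}

Rescaling $\om$ does not change $G$. We may therefore assume that the circle
lies in a torus $T=\mathbb{T}^2_m$ whose moment map $(x,y)$ has as image the
trapezoid $\Delta$ with vertices
\[
P=(0,0),\qquad Q=(0,1),\qquad R=(L-m,1),\qquad S=(L,0).
\]
Here $m\ge0$ is an integer, $L>m$ and $L\ge1$. We have $\mu=ax+by$ with $a,b$
coprime integers, and we label the action by $(a,b;m)$. Let
$\epsilon_m\in\{0,1\}$ be the parity of $m$, which is $0$ for $\SSS$ and $1$
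for $\CCC$. Put $\lambda=L-(m-\epsilon_m)/2$. These are the conventions
of~\cite{CP}, where the form is written $\om_\lambda$.

We use the standard dictionary between $M$ and $\Delta$, see~\cite{Aud}. The
\emph{order} of an edge with primitive direction $v$ is $|\mu(v)|$. Thus $PS$
and $QR$ have order $|a|$, $PQ$ has order $|b|$, and $SR$ has order $|b-am|$.
Adjacent edges have coprime orders. These orders are, up to sign, the weights
of the circle at the common vertex. An edge of order $0$ is the image of a
fixed sphere. Over the interior of an edge of order $k\ge1$ the stabilizer is
$\Z_k$, and over the interior of $\Delta$ it is trivial.

\subsection{Exceptional orbits}
Write $\mu(M)=[t_0,t_1]$. For an \emph{interior} value $c\in(t_0,t_1)$, the
level $\mu^{-1}(c)$ lies over a segment of $\Delta$. Over each end of this
segment there is a single $S^1$-orbit, which we call a \emph{pole}.

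\begin{defn}
An \emph{exceptional orbit} is a pole that is not a free orbit. We denote by
$E\subset(t_0,t_1)$ the set of values of $\mu$ on exceptional orbits, and by
$G^\circ\subset G$ the subgroup that maps each exceptional orbit to itself.
\end{defn}

The set $E$ contains the interior critical values of $\mu$. An open interval
between consecutive critical values is either contained in $E$ or disjoint
from it.

\begin{lemma}\label{lem:E}
The set $E$ is empty exactly for the actions $(0,\pm1;m)$ and $(\pm1,0;0)$.
It is disconnected exactly when
\begin{equation}\label{eq:two}
a=\pm1,\qquad b\notin\{0,am\},\qquad 2\lambda>|2b-am|+\epsilon_m.
\end{equation}
In that case it has two components, and the levels between them cross $PS$
and $QR$.
\end{lemma}

\begin{proof}
If $E$ is empty, then every vertex is extremal, so two opposite edges have
order $0$. This means $a=0$ or $b=b-am=0$. Conversely, in these cases the
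other two edges have order $1$, so $E$ is empty.

If $c\notin E$ has points of $E$ on both sides, then it has an interior
critical value on each side. Since $\Delta$ has four vertices, it follows that
$E$ is disconnected if and only if there are four critical values
$t_0<c_-<c_+<t_1$ and both edges lying over $(c_-,c_+)$ have order $1$. There
are then two components, one containing $c_-$ and one containing $c_+$. The
two edges over $(c_-,c_+)$ are opposite, and the other two edges have disjoint
images under $\mu$.

Suppose the edges over $(c_-,c_+)$ are $PQ$ and $SR$. Then
$\mu(Q)-\mu(P)=b$ and $\mu(R)-\mu(S)=b-am$ are both $1$ or both $-1$. As
$a\ne0$, we get $m=0$. But then $\mu(PS)$ has length $|a|L\ge1$ and meets its
translate $\mu(QR)=\mu(PS)\pm1$, a contradiction.

So the edges are $PS$ and $QR$, and $a=\pm1$. Reversing the circle if
necessary, take $a=1$. The remaining condition is that $\mu(PQ)$ and
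$\mu(SR)$ be disjoint intervals of positive length, that is,
\[
b\notin\{0,m\}\qquad\text{and}\qquad \max(0,b)<\min(L,L-m+b).
\]
The inequality is equivalent to $|2b-m|<2L-m=2\lambda-\epsilon_m$.
\end{proof}

\begin{lemma}\label{lem:swap}
We have $G=G^\circ$ unless $\lambda=1$ and $(a,b;m)=(\pm1,\pm1;0)$, with
independent signs. In that case $E$ is a point and $G=G^\circ\rtimes\Z_2$,
where $\Z_2$ normalizes $T$.
\end{lemma}

\begin{proof}
An element of $G\setminus G^\circ$ exchanges two exceptional orbits in the
same level. Suppose they have finite stabilizer $\Z_k$, with $k\ge2$. Then it
exchanges the two spheres fixed by $\Z_k$ that contain them, so two edges have
order $k$ and the same image under $\mu$. They are opposite, by coprimality,
and hence contain all the vertices. Each of them therefore has a vertex at
level $t_0$. The edge joining these two vertices has order $0$, which is not
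coprime to $k$. This is a contradiction.

The two orbits are thus fixed points with the same weights $p,-q$, where
$p,q>0$. They are opposite vertices. The two edges at the minimum both have
order $q$, and those at the maximum both have order $p$. Hence $p=q=1$ and
$|a|=|b|=|b-am|=1$. If $\mu(Q)=\mu(S)$, then $b=aL$, so $L=1$ and $m=0$. If
$\mu(P)=\mu(R)$, then $L-m=1$ and $b=-a$, so again $m=0$ and $L=1$.

In this case the action is conjugate to the diagonal rotation of a product of
two equal spheres. Its only exceptional orbits are two fixed points in the
same level, and the involution that swaps the factors exchanges them.
\end{proof}

\subsection{Toric extensions of circle actions}
A \emph{toric extension} is a $2$-torus in $G$ that contains the circle. Its
action is Hamiltonian because $M$ is simply connected.

\begin{lemma}\label{lem:extensions}
If $E$ is empty or connected, then all toric extensions are conjugate in $G$.
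Otherwise there are at most two conjugacy classes.
\end{lemma}

\begin{proof}
Given a toric extension, choose a complementary circle with moment map $\nu$.
The image of $(\mu,\nu)$ has the form $\{(t,s):\ell(t)\le s\le r(t)\}$. Give an
exceptional orbit the sign $-1$ if it lies over the graph of $\ell$, and $+1$
if it lies over the graph of $r$.

We claim that the signs determine the conjugacy class. Consider an edge in the
graph of $\ell$ with primitive direction $(k,j)$, $k>0$. At either end, the
primitive vector $(k',j')$ along the adjacent edge satisfies $kj'-jk'=1$. The
stabilizer $\Z_k$ acts on the normal line of the sphere with weight $k'$, and
$jk'\equiv-1\pmod k$. So the slope $j/k$ is determined modulo $\Z$ by the
circle action near the pole, and it is an integer if the pole is free. The
same determinant condition shows that the slope of $\ell$ jumps by $1/pq$ at a
fixed point with weights $p,-q$. Thus the signs determine $\ell$ up to an
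affine function with integer slope, which can be absorbed in the choice of
$\nu$. The function $r-\ell$ does not depend on the extension, since up to a
universal constant it is the density of $\mu_*(\om^2)$. The claim now follows
from Theorem~\ref{thm:toric}(1).

Now compare two extensions. The product of their signs is locally constant on
the union of the exceptional orbits. It takes the same value on two
exceptional orbits in one level. As $\mu$ maps this union properly onto $E$,
the product descends to a locally constant function on $E$. Replacing $\nu$ by
$-\nu$ reverses all signs, and the lemma follows.
\end{proof}

\section{Diffeomorphisms preserving the moment map}\label{sec:levels}

\subsection{Notation and restriction fibrations}
Call a diffeomorphism between invariant open subsets of $M$ \emph{admissible}
if it is equivariant, preserves $\mu$ and the orientation, and maps each
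exceptional orbit in its domain to itself. The flow of a time-dependent
invariant vector field that annihilates $\mu$ is admissible, because a level
contains only finitely many exceptional orbits.

\begin{defn}
Let $Z$ be a finite union of exceptional orbits and of sets $\mu^{-1}(J)$,
where $J$ is a closed interval or a point. We denote by $\D(Z)$ the group of
germs along $Z$ of admissible diffeomorphisms that map $Z$ onto itself. We
write $\D_J=\D(\mu^{-1}(J))$ and $\D=\D(M)$.
\end{defn}

To avoid putting a topology on germs, we work with smooth families. For a
group $H$ of smooth maps or germs, $\pi_kH$ denotes the group of smooth
families over $[0,1]^k$ that equal $1$ near the boundary, modulo smooth
homotopy. In a family, conditions such as ``defined near $Z$'', ``equal to $1$
near $Z$'' and ``compactly supported'' must hold uniformly in the parameter.
We write $\Omega H$ for the group of smooth paths in $H$ that equal $1$ near
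both ends, so that $\pi_k\Omega H=\pi_{k+1}H$.

A homomorphism is an \emph{equivalence} if it is bijective on $\pi_k$ for all
$k\ge0$. A homomorphism $H\to B$ is a \emph{fibration} if every smooth family
of paths starting at $1$ lifts to such a family, with constant paths lifting
to constant paths. A fibration with kernel $N$ has the usual long exact
sequence, ending in $\pi_0N\to\pi_0H\to\pi_0B$. The boundary map sends a
family of loops to the endpoints of their lifts.

For $G$ these are the ordinary homotopy groups. Indeed, an equivariant
Weinstein neighbourhood of the diagonal makes $G$ a metrizable Fr\'echet
manifold modelled on the invariant closed $1$-forms, so continuous families
can be smoothed. It also follows that $G$ is an absolute neighbourhood retract
and has the homotopy type of a CW complex~\cite{Pal}.

\begin{lemma}\label{lem:fibration}
For $Z\subset Z'$, the restriction $\D(Z')\to\D(Z)$ is a fibration.
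\end{lemma}

\begin{proof}
A family of paths $\phi_s$ in $\D(Z)$ is generated by the vector fields
$\dot\phi_s\circ\phi_s^{-1}$. These are defined on a fixed neighbourhood of
$Z$, are invariant, and annihilate $\mu$. Multiply them by one invariant
cut-off function that equals $1$ near $Z$. The resulting flows lie in $\D$ and
agree with $\phi_s$ near $Z$.
\end{proof}

\subsection{Removing the symplectic form}

\begin{prop}\label{prop:moser}
The inclusion $G^\circ\to\D$ is an equivalence.
\end{prop}

\begin{proof}
For $\phi\in\D$, put $\alpha=\phi^*\om-\om$ and $\om_s=\om+s\alpha$. The form
$\alpha$ is closed and invariant, and $\iota_X\alpha=0$. Hence $\alpha^2=0$
wherever $X\ne0$, and so everywhere. It follows that
\[
\om_s^2=\om^2+2s\,\om\wedge\alpha=(1-s)\,\om^2+s\,\phi^*\om^2>0
\qquad(0\le s\le1).
\]
Integrating gives $[\om]\cdot[\alpha]=0$. The intersection form is negative
definite on $[\om]^\perp$ and $[\alpha]^2=0$, so $\alpha$ is exact.

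Let $\beta$ be the coexact primitive of $\alpha$ for a fixed invariant metric.
It is invariant, so $d(\beta(X))=-\iota_X\alpha=0$. Since $X$ has zeros,
$\beta(X)=0$. The invariant vector field $Y_s$ defined by
$\iota_{Y_s}\om_s=-\beta$ therefore satisfies
$d\mu(Y_s)=\om_s(Y_s,X)=0$. Its flow $\psi_s$ lies in $\D$, and
$\psi_s^*\om_s=\om$. The path $\phi\circ\psi_s$ joins $\phi$ to an element of
$G^\circ$. It depends smoothly on $\phi$ and is constant if $\phi\in G^\circ$.
\end{proof}

\subsection{Linearization}
Let $Z$ be an exceptional orbit or an extremal level, and let $c=\mu(Z)$. Then
$Z$ has a $T$-equivariant tubular neighbourhood of one of the following forms.
\begin{enumerate}
\item[(i)] At an isolated fixed point: $\C^2$ with coprime nonzero weights
$p,q$, and $\mu=c+\frac12(p|z|^2+q|w|^2)$.
\item[(ii)] At a fixed sphere: a Hermitian line bundle of weight $\pm1$, and
$\mu=c\pm\frac12|v|^2$.
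\item[(iii)] At an orbit with stabilizer $\Z_k$, $k\ge2$:
$S^1\times_{\Z_k}(\C\times\R)$ with $\Z_k$ rotating $\C$ faithfully, and
$\mu[\theta,z,u]=c+u$.
\end{enumerate}
The first two come from the equivariant Darboux--Weinstein theorem. For the
third, apply the slice theorem inside the level and extend by the flow of
$\nabla\mu/|\nabla\mu|^2$ for a $T$-invariant metric. We refer to this flow as
the \emph{gradient flow}. Let $\Lin(Z)\subset\D(Z)$ be the subgroup of germs
of vector bundle automorphisms, which are allowed to move the base.

\begin{lemma}\label{lem:linear}
The inclusion $\Lin(Z)\to\D(Z)$ is an equivalence. If $Z$ is an exceptional
orbit, then $T\to\Lin(Z)$ is an equivalence. If $Z$ is an isolated extremum,
then $\Lin(Z)=\U(2)$ when the weights are $\pm(1,1)$, and $\Lin(Z)=T$
otherwise. If $Z$ is a fixed sphere, then $\Lin(Z)$ is the group of
orientation-preserving equivariant diffeomorphisms of the unit normal bundle.
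\end{lemma}

\begin{proof}
In each model $\mu-c$ is homogeneous on the fibres. So for $\phi\in\D(Z)$ the
germs $\phi_s(v)=s^{-1}\phi(sv)$ are admissible. They extend smoothly to
$s=0$, where they give the normal derivative of $\phi$. This retracts $\D(Z)$
onto $\Lin(Z)$.

In (i), if $|p|\ne|q|$, an equivariant linear map is complex diagonal, and it
preserves $\mu$ exactly when it lies in $T$. If $|p|=|q|=1$, replace $w$ by
$\bar w$ if necessary so that the circle acts by scalars. Then $\Lin(Z)$ is
the group of the Hermitian form $\mu-c$. This is $\U(2)$ at an extremum. At an
interior point it is $\U(1,1)$, whose maximal compact subgroup is $T$. In
(ii), an equivariant linear map that preserves $\mu$ is unitary on the fibres.
In (iii), $\Lin(Z)=S^1\times_{\Z_k}C$, where $C$ is the centralizer of $\Z_k$
in $\GL^+(2,\R)$. This is $\GL^+(2,\R)$ for $k=2$ and $\C^*$ for $k>2$. In
both cases $\Lin(Z)$ retracts onto $S^1\times_{\Z_k}\SO(2)=T$.
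\end{proof}

\subsection{A single level}
We need the following classical facts about surfaces. A version of the first
two for smooth families is proved in~\cite{LW}.

\begin{thm}[Smale~\cite{Sma}; see \cite{ES} for the annulus]\label{thm:smale}
The inclusion $\SO(3)\to\Diff^+(S^2)$ is an equivalence. The group of
compactly supported diffeomorphisms of the plane has trivial homotopy groups.
That of the open annulus is equivalent to the infinite cyclic group generated
by a Dehn twist.
\end{thm}

For an interior value $c$, let $N_c$ be the union of the free orbits in
$\mu^{-1}(c)$. It is a principal circle bundle over a surface $\Sigma_c$. The
circle $T/S^1$ acts on $\Sigma_c$ with an interval as quotient, and its fixed
points are the free poles. So $\Sigma_c$ is a sphere, a plane or an annulus
when the level has $0$, $1$ or $2$ exceptional orbits, respectively. Let
$\Aut(N_c)$ be the group of compactly supported, orientation-preserving,
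equivariant diffeomorphisms of $N_c$.

\begin{lemma}\label{lem:level}
Let $c$ be an interior value.
\begin{enumerate}
\item If $c\in E$, then $T\to\D_c$ is an equivalence.
\item If $c\notin E$, then the restriction $\D_c\to\Aut(N_c)$ is an
equivalence. So is the inclusion $K\to\Aut(N_c)$ of any compact Lie group
$K\supset S^1$ such that $K/S^1\cong\SO(3)$ acts on $\Sigma_c\cong S^2$ in the
standard way.
\end{enumerate}
Moreover, $\pi_0\D_c$ is trivial for every $c\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the exceptional orbits in $\mu^{-1}(c)$, and let
$\mathcal N$ be the kernel of the fibration $\D_c\to\D(Z)$. The gradient flow
gives product coordinates near any compact subset of $N_c$. An element of
$\mathcal N$ is the identity near $Z$, so in these coordinates it reads
\[
(n,t)\longmapsto(f_t(n),t),\qquad f_t\in\Aut(N_c),\quad t\text{ near }c.
\]
The homotopy $f_{c+s(t-c)}$ shows that $\mathcal N\to\Aut(N_c)$ is an
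equivalence. Lifting isotopies of $\Sigma_c$ by means of a connection gives a
second fibration
\begin{equation}\label{eq:gauge}
\Map_{\mathrm{cpt}}(\Sigma_c,S^1)\longrightarrow\Aut(N_c)
\longrightarrow\Diff^+_{\mathrm{cpt}}(\Sigma_c),
\end{equation}
where the subscript means compact support. Every map in the kernel lifts to
$\R$. Linear interpolation of lifts shows that the kernel is equivalent to
$S^1$ for the sphere, to the trivial group for the plane, and to $\Z$ for the
annulus.

\emph{No exceptional orbit.} Here $\mathcal N=\D_c$. Comparing
\eqref{eq:gauge} with $S^1\to K\to\SO(3)$ proves (2).

\emph{One exceptional orbit.} By \eqref{eq:gauge} and
Theorem~\ref{thm:smale}, $\mathcal N$ has trivial homotopy groups. Since
$T\to\D(Z)$ is an equivalence, so is $T\to\D_c$.

\emph{Two exceptional orbits.} Let $\nu$ generate a circle in $T$
complementary to $S^1$, and let $[\ell,r]$ be its range on the level. Then
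$N_c\cong(\ell,r)\times T$. Let $\Gamma$ be the group of smooth paths
$\gamma\colon[\ell,r]\to T$ that are constant near both ends, extended to $\R$
by constants. It retracts onto $T$, and it acts admissibly on $M$ by
$z\mapsto\gamma(\nu(z))\cdot z$. We obtain a map of fibrations
\[
\begin{CD}
\Omega T @>>> \Gamma @>>> T\times T\\
@VVV @VVV @VVV\\
\mathcal N @>>> \D_c @>>> \D(Z).
\end{CD}
\]
The right arrow is an equivalence by Lemma~\ref{lem:linear}. The group
$\Omega T$ is equivalent to $\Z^2$. One generator, the loop $S^1$, maps to a
generator of $\pi_0$ of the kernel in \eqref{eq:gauge}. The other, the
complementary circle, maps to a lift of the Dehn twist. So the left arrow is
an equivalence, and the five lemma proves (1).

Finally, \eqref{eq:gauge} shows that $\Aut(N_c)$ is connected when $c\notin E$.
Together with (1) and Lemma~\ref{lem:linear}, this gives the last assertion.
\end{proof}

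\subsection{An interval of levels}

\begin{prop}\label{prop:interval}
Let $J\subset[t_0,t_1]$ be a closed interval, and let $c\in J$ be an interior
value. Suppose that $J\cap E$ is empty, or is connected and contains $c$. Then
the restriction $\D_J\to\D_c$ is an equivalence.
\end{prop}

\begin{proof}
Cut $J$ at $c$ and at finitely many other points, so that each piece contains
at most one critical value, and only as an endpoint. Take the pieces at $t_0$
and $t_1$ so short that their preimages lie in the linear models. We rebuild
$J$ from $\{c\}$ by attaching one piece at a time. By symmetry, it is enough to
consider a piece $I=[u,v]$ attached at $u$ to the part $J'$ already built.

We claim that $\D_I\to\D_u$ is an equivalence. Suppose this is known. Since
$\D_u$ is connected, this fibration is onto, and its kernel has trivial
homotopy groups. The fibration $\D_{J'\cup I}\to\D_{J'}$ is then also onto and
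has the same kernel. So it is an equivalence, and the proposition follows by
induction.

To prove the claim, suppose first that $(u,v]$ contains no critical value. The
gradient flow identifies each level over $(u,v+\delta)$ with $\mu^{-1}(v)$,
for small $\delta>0$. An element of the kernel is then a path $f_t$ of
diffeomorphisms of this level, with $f_t=1$ for $t$ near $u$. The homotopy
$f_{u+s(t-u)}$ contracts the kernel. As $\D_u$ is connected, the claim holds.
This argument applies whether or not $u$ is critical or extremal.

Suppose now that $v$ is critical. The previous paragraph, with the two ends
exchanged, shows that $\D_I\to\D_v$ is an equivalence. It therefore suffices
to find a subgroup $H\subset\D_I$ for which $H\to\D_v$ and $H\to\D_u$ are both
equivalences.

If $v$ is interior, then $v\in E$, and so $u\in E$ by hypothesis. By
Lemma~\ref{lem:level}(1) we can take $H=T$.

If $v=t_1$, take $H=\Lin(\mu^{-1}(t_1))$ and apply Lemma~\ref{lem:linear}. If
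the maximum is a sphere, or a point with weights $(-1,-1)$, then $u\notin E$.
The group $H$ restricts to all of $\Aut(N_u)$ in the first case, and to
$\U(2)$ acting on the Hopf bundle in the second, so Lemma~\ref{lem:level}(2)
applies. Otherwise $H=T$ and some weight has absolute value at least $2$. Then
$u\in E$, and Lemma~\ref{lem:level}(1) applies.
\end{proof}

\section{The homotopy type of the centralizers}\label{sec:type}

\subsection{When $E$ is empty or connected}

\begin{prop}\label{prop:one}
If $E$ is nonempty and connected, then $T\to G^\circ$ is an equivalence. If
$E$ is empty, then the inclusion of a compact subgroup $K\subset G$ is an
equivalence, where $K\cong S^1\times\SO(3)$ for $m$ even and $K\cong\U(2)$ for
$m$ odd.
\end{prop}

\begin{proof}
Take $c\in E$, or any interior value if $E$ is empty. By
Propositions~\ref{prop:moser} and~\ref{prop:interval}, $G^\circ\to\D_c$ is an
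equivalence. The first statement follows from Lemma~\ref{lem:level}(1).

For the second, we exhibit a group $K\subset G=G^\circ$ as in
Lemma~\ref{lem:level}(2). For $(\pm1,0;0)$ the circle rotates one factor of
$\SSS$, and we let $\SO(3)$ rotate the other. For $(0,\pm1;m)$, Delzant's
construction presents $M$ as a reduction of $\C^4$ by the torus action
$(s^mtz_1,tz_2,sz_3,sz_4)$, with our circle rotating $z_1$. Let $\SU(2)$ act
on $(z_3,z_4)$. It acts in the standard way on
$\Sigma_c=\{[z_3:z_4]\}=\CP^1$. The image of $S^1\times\SU(2)$ in $G$ is
\[
K=\bigl(S^1\times\SU(2)\bigr)\big/\bigl\langle((-1)^m,-1)\bigr\rangle,
\]
which is $S^1\times\SO(3)$ for $m$ even and $\U(2)$ for $m$ odd.
\end{proof}

\subsection{When $E$ has two components}
Assume \eqref{eq:two}, so that $G=G^\circ$. Reversing the circle if necessary,
take $a=1$. Then $T=S^1\times A$, where $A$ is the circle generated by $y$.

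\subsubsection*{A group of paths}
Let $(c_-,c_+)$ be the gap between the components of $E$. In the coordinates
$(\mu,y)$, the part of $\Delta$ over the gap is the rectangle
$(c_-,c_+)\times[0,1]$. A toric manifold is obtained from $\R^2\times T$ by
symplectic cuts along the sides of its polygon~\cite{Ler}, and over the gap
only the cuts $y=0$ and $y=1$ occur. Hence
\[
\mu^{-1}(c_-,c_+)=(c_-,c_+)\times S^1\times S^2,\qquad
\om=dt\wedge d\theta+\sigma,\qquad \mu=t.
\]
Here $S^2$ is the sphere of radius $\frac12$ in
$\R^3\cong\mathfrak{so}(3)$, and $\sigma$ is the invariant area form with
$\iota_{\xi\times p}\,\sigma=-d\langle\xi,p\rangle$ for $\xi\in\R^3$. We have
$y=\frac12+\langle e_3,p\rangle$, and $A\subset\SO(3)$ is the group of
rotations about $e_3$. Thus $T\subset K:=S^1\times\SO(3)$.

Fix $c_-<u_-<u_+<c_+$. Let $\K$ be the group of smooth paths
$(f,g)\colon[u_-,u_+]\to K$ that are constant near both ends and have both
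endpoints in $T$. We give it the $C^\infty$ topology. A compact family of such
paths can be reparametrized to be uniformly constant near the ends and then
smoothed, so the two meanings of $\pi_k\K$ agree. Put $\xi_g=g^{-1}g'$ and
define
\begin{equation}\label{eq:action}
\Phi_{(f,g)}(t,\theta,p)=
\bigl(t,\ \theta+f(t)+\langle\xi_g(t),p\rangle,\ g(t)p\bigr).
\end{equation}
This is an action, because $\xi_{gh}=h^{-1}\xi_g+\xi_h$. It preserves $\om$,
because
\[
\Phi^*(dt\wedge d\theta)=dt\wedge d\theta+dt\wedge d\langle\xi_g,p\rangle,
\qquad
\Phi^*\sigma=\sigma-dt\wedge d\langle\xi_g,p\rangle.
\]
Near each end, \eqref{eq:action} is the action of an element of $T$. We use
these two elements to extend it over $\{\mu\le u_-\}$ and $\{\mu\ge u_+\}$.
The result is a continuous injective homomorphism $\Phi\colon\K\to G$.

\begin{prop}\label{prop:paths}
The homomorphism $\Phi\colon\K\to G$ is an equivalence.
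\end{prop}

\begin{proof}
It induces a map of fibrations
\[
\begin{CD}
\Omega K @>>> \K @>>> T\times T\\
@VVV @VVV @VVV\\
\Omega\Aut(S^1\times S^2) @>>> \D @>>> \D_{[t_0,u_-]}\times\D_{[u_+,t_1]}.
\end{CD}
\]
Each of the two intervals meets $E$ in one component. So the right arrow is an
equivalence, by Proposition~\ref{prop:interval} and Lemma~\ref{lem:level}(1).
Scaling the term $\langle\xi_g,p\rangle$ in \eqref{eq:action} to zero deforms
the left arrow into the map induced by $K\subset\Aut(S^1\times S^2)$. This is
an equivalence by Lemma~\ref{lem:level}(2). The five lemma and
Proposition~\ref{prop:moser} complete the proof.
\end{proof}

Let $\Lambda\subset\K$ be the subgroup of paths in $\SO(3)$. Paths in $S^1$
retract onto constant paths, so $S^1\times\Lambda\to G$ is an equivalence too.

\subsubsection*{The second torus}
Let $h(t)$ be the rotation about $e_1$ through an angle that varies smoothly
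from $0$ near $u_-$ to $\pi$ near $u_+$. For $\tau\in A$, the path
$h\tau h^{-1}$ goes from $\tau$ to $\tau^{-1}$. These paths form a circle
$A'\subset\Lambda$. We also regard $A$ as a circle of constant paths in
$\Lambda$, and we put $T'=\Phi(S^1\times A')$.

\begin{lemma}\label{lem:second}
The toric extension $T'$ is of type $\mathbb{T}^2_{|2b-m|}$. It is not
conjugate to $T$, even in $\Symp(M,\om)$.
\end{lemma}

\begin{proof}
Over $[u_-,u_+]$, formula \eqref{eq:action} applied to $h$ gives a
symplectomorphism that conjugates $A$ to $A'$. So the moment map $y'$ of $A'$
equals $\frac12+\langle h(t)e_3,p\rangle$ there. It equals $y$ below $u_-$ and
$1-y$ above $u_+$. The polygon of $(\mu,y')$ is thus obtained from that of
$(\mu,y)$ by reflecting the part beyond the gap in the line $y=\frac12$. Its
vertices are
\[
(0,0),\qquad(b,1),\qquad(L,1),\qquad(L-m+b,0).
\]
This is a trapezoid of height $1$ whose parallel sides differ in length by
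$|2b-m|$. Since $b\notin\{0,m\}$, we have $|2b-m|\ne m$. The integer $m$ is an
invariant of the toric action $\mathbb{T}^2_m$, namely the largest
self-intersection of an invariant sphere.
\end{proof}

\subsubsection*{The pushout}
Let $F=A*A'$ be the free product in the category of topological groups. It is
the set of reduced words, with the quotient topology from the finite products
$A\times A'\times A\times\cdots$, see~\cite[Section~2]{AG}. For $n\ge1$, the
reduced words of length $n$ form two open $n$-cubes, and a word becomes
shorter when one of its letters reaches $1$. So $F$ is a CW complex with one
vertex and two cells in each positive dimension. Since $S^1$ is a direct
factor of both tori, their pushout is $T*_{S^1}T'=S^1\times F$.

\begin{prop}\label{prop:pushout}
The homomorphism $F\to\Lambda$ is a weak homotopy equivalence. As a space,
$\Lambda$ is weakly equivalent to $\Omega S^3\times S^1\times S^1$.
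\end{prop}

\begin{proof}
We have $\Lambda=\Lambda_0\rtimes A$, where $\Lambda_0$ consists of the paths
that start at $1$. Let $\mathcal P$ be the group of all smooth paths in
$\SO(3)$ that start at $1$ and are constant near both ends. It is contractible,
because $g\mapsto\xi_g$ identifies it with a vector space. The map
$g\mapsto g(u_+)e_3$ makes it a principal $\Lambda_0$-bundle over a
$2$-sphere. Thus $\Lambda_0$ is connected and weakly equivalent to the loop
space of $S^2$. The Hopf fibration splits this loop space as
$\Omega S^3\times S^1$, which proves the second statement.

Let $\kappa\in H_1(\Lambda_0;\Z)$ be the class of the clutching loop of this
bundle. Since $\mathcal P$ is contractible, the Wang sequence shows that
Pontryagin multiplication by $\kappa$ is an isomorphism
$H_n(\Lambda_0)\to H_{n+1}(\Lambda_0)$ for all $n\ge0$. So
$H_*(\Lambda_0)=\Z[\kappa]$, as in~\cite{BS}. By the K\"unneth formula, the
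ring $H_*(\Lambda)$ is generated by $H_1(\Lambda)$, and
$H_n(\Lambda)\cong\Z^2$ for all $n\ge1$.

The endpoint fibration $\Omega\SO(3)\to\Lambda\to A\times A$ gives an exact
sequence
\[
0=\pi_2\SO(3)\longrightarrow\pi_1\Lambda\longrightarrow\Z^2
\longrightarrow\pi_1\SO(3)=\Z_2\longrightarrow\pi_0\Lambda=0.
\]
The loops $A$ and $A'$ map to $(1,1)$ and $(1,-1)$, which span a subgroup of
index $2$. So they generate $\pi_1\Lambda=H_1(\Lambda)$, and the ring
homomorphism $H_*(F)\to H_*(\Lambda)$ is onto. For $n\ge1$ the group $H_n(F)$
is generated by two elements, because $F$ has two $n$-cells. A surjection from
such a group onto $\Z^2$ is an isomorphism. Finally, a homology isomorphism
between connected topological groups is a weak equivalence, by Whitehead's
theorem for simple spaces~\cite[Proposition~4.74]{Hat}.
\end{proof}

\subsection{Centralizers of all Hamiltonian circle actions}
We can now state and prove the main theorem of~\cite{CP}.

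\begin{thm}[Chakravarthy--Pinsonnault]\label{thm:main}
Let $G$ be the centralizer of a Hamiltonian circle action $(a,b;m)$ on $\SSS$
or $\CCC$. The homotopy type of $G$ and the number of conjugacy classes of
toric extensions are given in Table~\ref{table:main}.

When there is one class, $G$ deformation retracts onto the compact subgroup
listed. When there are two, they have types $\mathbb{T}^2_m$ and
$\mathbb{T}^2_{|2b-am|}$. For any representatives $T_1,T_2$ of the two
classes, the homomorphism
\[
T_1*_{S^1}T_2\longrightarrow G
\]
from the pushout of topological groups is a homotopy equivalence.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Action $(a,b;m)$ & Classes & Homotopy type of $G$\\
\hline\hline
$(0,\pm1;m)$ with $m$ even, or $(\pm1,0;0)$ & $1$ & $S^1\times\SO(3)$\\
\hline
$(0,\pm1;m)$ with $m$ odd & $1$ & $\U(2)$\\
\hline
$(\pm1,\pm1;0)$ with $\lambda=1$ & $1$ & $T\rtimes\Z_2$\\
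\hline
$a=\pm1$, $b\notin\{0,am\}$, $2\lambda>|2b-am|+\epsilon_m$ & $2$ &
$\Omega S^3\times(S^1)^3$\\
\hline
All other actions & $1$ & $T$\\
\hline
\end{tabular}
\medskip
\caption{Centralizers on $\SSS$ ($m$ even) and $\CCC$ ($m$ odd)}
\label{table:main}
\end{table}

\begin{proof}
By Lemma~\ref{lem:E}, the set $E$ is empty in the first two rows, has two
components in the fourth, and is nonempty and connected in the other two.
Lemmas~\ref{lem:extensions} and~\ref{lem:second} give the number of classes
and their types.

Outside the fourth row, Proposition~\ref{prop:one} and Lemma~\ref{lem:swap}
show that the inclusion of the compact group is a weak equivalence. Both
groups are absolute neighbourhood retracts, so the subgroup is a deformation
retract.

In the fourth row, Propositions~\ref{prop:paths} and~\ref{prop:pushout} give
weak equivalences
\[
T*_{S^1}T'=S^1\times F\longrightarrow S^1\times\Lambda\longrightarrow G,
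\]
and they identify the weak homotopy type of $G$ with
$\Omega S^3\times(S^1)^3$. Since this space, the pushout and $G$ all have the
homotopy type of CW complexes, we obtain homotopy equivalences. Other
representatives have the form $g_1Tg_1^{-1}$ and $g_2T'g_2^{-1}$ with
$g_i\in G$. As $G$ is connected and $S^1$ is central, paths from $g_1$ and
$g_2$ to $1$ give a homotopy between the two homomorphisms from the pushout.
\end{proof}

\begin{remark}
The proof also gives the Pontryagin ring. The classes $[A]$ and $[A']$
generate $H_*(\Lambda)$ and have square zero, so the two alternating words of
length $n$ form a basis of $H_n(\Lambda)\cong\Z^2$. Hence
\[
H_*(G;\Z)\cong H_*(S^1;\Z)\otimes
\Z\bigl\langle[A],[A']\bigr\rangle\big/\bigl([A]^2,[A']^2\bigr),
\]
where the angle brackets denote the free associative algebra. The Betti
numbers are $1,3,4,4,\dots$
\end{remark}

\begin{remark}
The pushout in Theorem~\ref{thm:main} is also a homotopy pushout. Anjos and
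Granja prove in~\cite[Section~3]{AG} that if $H_1\leftarrow H_0\to H_2$ are
inclusions of compact Lie groups that are injective on homology over every
field, then $B(H_1*_{H_0}H_2)$ is weakly equivalent to the double mapping
cylinder of $BH_1\leftarrow BH_0\to BH_2$. Our inclusions are split, so $BG$
is the homotopy pushout of $BT\leftarrow BS^1\to BT'$.
\end{remark}

\end{document}
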